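\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def \R {\mathbb{R}}
\def \p {\partial}
\def \om {\omega}
\def \Om {\Omega}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of asymptotic stability]{A short proof of asymptotic stability of shear flows at Yudovich regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Luo proved that small bounded vorticity perturbations of certain non-negative shear flows in the channel $\R\times[0,1]$ leave every compact set, even if the shear vanishes at a wall.

We give a short proof of this result. Two explicit one-dimensional integrals replace the pointwise analysis of the Biot--Savart kernel, the chain rule replaces renormalization, and a closed inequality $M'\le -cM^3$ for a weighted mass replaces the final argument by contradiction. The proof also gives explicit constants and the decay rate $t^{-1/2}$.
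\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An ideal fluid has no dissipation, so a perturbed shear flow can relax only through the way it transports vorticity. In periodic domains the mechanism is mixing. Its nonlinear theory began with the work of Bedrossian and Masmoudi~\cite{BM} on Gevrey perturbations of the Couette flow, and at low regularity it is obstructed by the steady states of Lin and Zeng~\cite{LZ}.

In an infinite channel the flow can instead carry the perturbation away. Guo and Luo~\cite{GL} showed that this gives asymptotic stability for vorticity that is merely bounded. The difficulty lies at a wall where the shear vanishes, since there the perturbation can push itself upstream. Their proof passes through several layers of technique and gives no rate, which suggests a question:
\begin{center}
\textit{Can the escape of vorticity be read off from one differential inequality?}
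\end{center}
We show that it can.

Let $\Om=\R\times[0,1]$, with points $z=(x,y)$, and let $f\in C^2([0,1])$. A perturbation $\om$ of the vorticity of $(f(y),0)$ evolves by
\begin{equation}\label{eq:euler}
\begin{cases}
\p_t\om+f(y)\p_x\om+u\cdot\nabla\om=\pm f''(y)u^y,\\
\om|_{t=0}=\om_{in}.
\end{cases}
\end{equation}
Here $u=(u^x,u^y)=\nabla^\perp\Delta^{-1}\om$, with $\nabla^\perp=(-\p_y,\p_x)$ and Dirichlet conditions for $\Delta$. The upper sign expresses the transport of the total vorticity $\om-f'$, and the lower sign is the one printed in \cite[(1.1)]{GL}. Everything below holds for both.

\subsection{Main result}

Put $d(y)=\min\{y,1-y\}$. Following \cite{GL}, we write $f\in\mathcal F$ if, for some $\delta>0$ and all $y\in[0,1]$,
\begin{align}
f(y)&\ge\delta\,d(y),\tag{H1}\label{H1}\\
|f''(y)|&\le C_*\delta\,d(y).\tag{H2}\label{H2}
\end{align}
The following is a quantitative form of \cite[Theorem 1.1]{GL}.

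\begin{theorem}\label{thm:main}
Let $C_*=1/10$ and $f\in\mathcal F$. Let $\om_{in}\in L^\infty(\Om)$ have compact support, contained in $\{x\ge x_0\}$, and assume $\|\om_{in}\|_{L^\infty}\le\delta/10$. Then the Yudovich solution of \eqref{eq:euler} satisfies
\begin{equation}\label{eq:rate}
\int_{\{x\le R\}}|\om(z,t)|\,dz\le 6\,e^{(R-x_0)/2}\sqrt{\delta/t}
\qquad\text{for all }R\in\R,\ t>0.
\end{equation}
In particular, $\om(t)\to0$ in $L^1$ of every compact subset of $\Om$ as $t\to\infty$.

Consequently, $\int_\Om\om(t)\varphi\,dz\to0$ for every $\varphi\in L^1(\Om)$, and $\om(t)\rightharpoonup0$ weakly in $L^p(\Om)$ for every $1<p<\infty$ for which $\|\om(t)\|_{L^p}$ stays bounded.
\end{theorem}

\begin{remark}[The rate]
In \cite{GL} a rate is obtained only when $\inf f>0$. Estimate \eqref{eq:rate} also covers $f(y)=y$, and it does not depend on the length of the support.
\end{remark}

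\begin{remark}[The sense of weak convergence]\label{rmk:weak}
In \cite{GL}, weak convergence in $L^p(\Om)$ is stated as a consequence of local decay, with no further argument and no boundedness proviso. Local decay gives convergence against a dense set of test functions in $L^{p'}(\Om)$. By the uniform boundedness principle, this extends to all of $L^{p'}(\Om)$ if and only if $\|\om(t)\|_{L^p}$ stays bounded. For $f''\not\equiv0$ that bound is not established in \cite{GL}. We prove it for all $p$ if $f$ is affine, and for $p\ge2$ if $f$ is convex or concave (Proposition~\ref{prop:Lp}). We do not prove it in the remaining cases, and Section~\ref{sec:discuss} explains why we doubt that it always holds.
\end{remark}

\subsection{Comparison with earlier work}

The only earlier proof known to us is that of \cite{GL}. We take three ideas from it: the weighted mass $\int|\om|e^{-ax}$, the form of its dissipation, and the use of the $L^\infty$ bound on whichever of two interacting points is closer to the boundary. No lemma of \cite{GL} is assumed. Table~\ref{tab} lists what is replaced.

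\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{5.5cm}>{\raggedright\arraybackslash}p{3.7cm}@{}}
\toprule
\textbf{Step}&\textbf{In \cite{GL}}&\textbf{Here}\\
\midrule
Mass identity&Semigroup and Duhamel argument, DiPerna--Lions renormalization (Lemma 2.3, Prop.~3.1, Cor.~3.2)&Chain rule and Gronwall's inequality\\
Back-flow&Near and far field, four regions (Lemma 4.2)&One substitution, one minimum\\
Stretching&Near and far field at each wall (Lemma 4.3)&One Fourier coefficient\\
Decay&Contradiction through persistence of mass, then removal of the boundary layer (Lemma 4.4, Cor.~4.5)&$M'\le-cM^3$\\
\bottomrule
\end{tabular}
\medskip
\caption{The two proofs.}\label{tab}
\end{table}

In the sequel \cite{GL2}, Guo and Luo prove global damping for small non-negative perturbations of the Couette flow. That theorem does not cover signed vorticity or curved profiles. The sine series of the Green function and the sign of the vertical kernel are recorded in \cite[Section 2.2]{GL2}, and the sign is used there for a nonlinear term. We combine the two facts to evaluate the stretching integral exactly. The bound \eqref{eq:Kx} below appears in both \cite{GL} and \cite{GL2}, with an unspecified constant.

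Exponential weights are a classical way to exploit convection; see for instance \cite{PW}. Our last step follows the scheme of Nash~\cite{Nash}, in which the dissipation is bounded below by a power of the functional, with the help of a second quantity that stays bounded. Using a stronger weight as that quantity is familiar from kinetic theory~\cite{TV}.

\subsection{Methodology and outline}

The main new point is to use two weights. One computation shows that the masses with weights $e^{-x/2}$ and $e^{-x}$ are both non-increasing. The dissipation of the first is weak only in a thin layer at the walls. Bounded vorticity can carry much weighted mass in such a layer only by lying far upstream, and the second mass forbids this.

\begin{itemize}
\item Section~\ref{sec:yud} computes the two kernel integrals and recalls the transport formula.
\item Section~\ref{sec:stab} proves Theorem~\ref{thm:main}.
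\item Section~\ref{sec:discuss}, which the proof does not use, discusses global $L^p$ bounds.
\end{itemize}

\section{Yudovich solutions and the channel kernel}\label{sec:yud}

\subsection{Two integrals of the Biot--Savart kernel}

The Dirichlet Green function of $\Om$ is $G(x-x',y,y')$, where
\[
G(x,y,y')=\Gamma(x,y-y')-\Gamma(x,y+y'),\qquad
\Gamma(x,y)=\frac1{4\pi}\log(\cosh\pi x-\cos\pi y).
\]
Equivalently, by separation of variables,
\begin{equation}\label{eq:series}
G(x,y,y')=-\sum_{n\ge1}\frac{e^{-n\pi|x|}}{n\pi}\sin n\pi y\,\sin n\pi y'\qquad(x\ne0).
\end{equation}
Thus $u(z)=\int_\Om K(x-x',y,y')\,\om(z')\,dz'$ with $K=(K^x,K^y)=(-\p_yG,\p_xG)$.

\begin{lemma}\label{lem:kernel}
For $y,y'\in[0,1]$,
\begin{align}
\int_\R|K^x(x,y,y')|\,e^{-ax}\,dx&\le1&&(0\le a\le1),\label{eq:Kx}\\
\int_0^1|K^y(x,y,y')|\sin\pi y\,dy&=\tfrac12e^{-\pi|x|}\sin\pi y'&&(x\ne0).\label{eq:Ky}
\end{align}
\end{lemma}

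\begin{proof}
For any real $y$, put $r=\sinh\frac{\pi x}2$ and $b=|\sin\frac{\pi y}2|$. Then
\[
|\p_y\Gamma(x,y)|=\frac{|\sin\pi y|}{8(r^2+b^2)}\le\frac{b}{4(r^2+b^2)}.
\]
This is even in $x$, so in the integral we may replace $e^{-ax}$ by $\cosh ax\le\cosh\frac{\pi x}2=\frac2\pi\frac{dr}{dx}$. Hence
\[
\int_\R|\p_y\Gamma|\,e^{-ax}\,dx\le\frac1{2\pi}\int_\R\frac{b\,dr}{r^2+b^2}\le\frac12 .
\]
Since $K^x$ consists of two such terms, \eqref{eq:Kx} follows. Next,
\[
K^y=\frac{\sinh\pi x}4\left(\frac1{\cosh\pi x-\cos\pi(y-y')}-\frac1{\cosh\pi x-\cos\pi(y+y')}\right)
\]
has the sign of $x$, because $\cos\pi(y-y')\ge\cos\pi(y+y')$. The left side of \eqref{eq:Ky} therefore equals $|\p_x\int_0^1G\sin\pi y\,dy|$, to which only the term $n=1$ of \eqref{eq:series} contributes.
\end{proof}

\subsection{The transport formula}

Existence and uniqueness of the solution are part of the setting of the theorem. We use only the standard description of a Yudovich solution (\cite{Yud}, \cite[Chapter 8]{MB}). The vorticity is bounded on finite time intervals, and $\|u\|_{L^\infty}\le C\|\om\|_{L^\infty}$. The total velocity $v=(f(y),0)+u$ is log-Lipschitz, divergence free and tangent to the walls. Its flow $Z_t=(X_t,Y_t)$ consists of area-preserving homeomorphisms of $\Om$, and it transports $\om\mp f'$:
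\begin{equation}\label{eq:transport}
\om(Z_t(z),t)=\om_{in}(z)\pm\big(f'(Y_t(z))-f'(y)\big).
\end{equation}

From now on we assume the hypotheses of Theorem~\ref{thm:main}, and we translate so that $x_0=0$. Since $\int_0^1d(y)\,dy=\frac14$, \eqref{eq:transport} and \eqref{H2} give
\begin{equation}\label{eq:sup}
\|\om(t)\|_{L^\infty}\le\frac\delta{10}+\int_0^1|f''|\,dy\le\frac\delta8 .
\end{equation}

\section{Stability by a Nash-type inequality}\label{sec:stab}

\subsection{Monotonicity of two weighted masses}

Define
\[
M_a(t)=\int_\Om|\om|\,e^{-ax}\,dz,\qquad D_a(t)=\int_\Om d(y)\,|\om|\,e^{-ax}\,dz .
\]

\begin{proposition}\label{prop:mono}
For $a\in\{\frac12,1\}$, the function $M_a$ is finite and locally absolutely continuous on $[0,\infty)$, and $M_a'\le-\frac\delta8D_a$ almost everywhere.
\end{proposition}

The proof needs one estimate for each component of $u$.

\subsection{Estimates for the back-flow and the stretching}

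By a \emph{weight} we mean a positive function $w=w(x)$ of class $C^1$ with $|w'|\le w$. A weight satisfies $w(x)\le e^{|x-x'|}w(x')$.

\begin{lemma}\label{lem:u}
For $0\le a\le1$ and every weight $w$,
\begin{align}
\int_\Om|u^x|\,|\om|\,e^{-ax}\,dz&\le4\|\om\|_{L^\infty}D_a,\label{eq:ux}\\
\int_\Om d(y)\,|u^y|\,w\,dz&\le\int_\Om d(y)\,|\om|\,w\,dz.\label{eq:uy}
\end{align}
\end{lemma}

\begin{proof}
Let $m(y)=\int_\R|\om(x,y)|e^{-ax}\,dx$. The interaction of two horizontal lines is controlled by the lighter one:
\[
\iint_{\R^2}|K^x(x-x',y,y')|\,|\om(z)|\,|\om(z')|\,e^{-ax}\,dx\,dx'
\le\|\om\|_{L^\infty}\min\{m(y),m(y')\}.
\]
Indeed, to get $m(y)$, bound $|\om(z')|$ by $\|\om\|_{L^\infty}$ and integrate in $x'$, using \eqref{eq:Kx} with exponent $0$. To get $m(y')$, bound $|\om(z)|$ instead and integrate in $x$, using \eqref{eq:Kx} with exponent $a$. Now \eqref{eq:ux} follows, since by symmetry
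\[
\int_0^1\!\!\int_0^1\min\{m(y),m(y')\}\,dy'\,dy
\le2\iint_{d(y')\le d(y)}m(y)\,dy'\,dy=4D_a .
\]

For \eqref{eq:uy}, combine \eqref{eq:Ky} with $2d(y)\le\sin\pi y\le\pi d(y)$ to get
\[
\int_\Om d(y)\,|K^y(x-x',y,y')|\,w(x)\,dz
\le\frac\pi4\,d(y')\,w(x')\int_\R e^{-(\pi-1)|x|}\,dx\le d(y')\,w(x').
\]
Multiply by $|\om(z')|$ and integrate in $z'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mono}}

Let $w$ be a weight for which $N(t)=\int_\Om|\om|w\,dz$ is locally bounded. By \eqref{eq:transport}, $|\om|w$ is locally Lipschitz in time along trajectories. Its derivative at almost every time is the value on the trajectory of
\[
Q=(f+u^x)\,|\om|\,w'\pm\sign(\om)\,f''u^y\,w .
\]
By \eqref{eq:sup}, \eqref{H2} and \eqref{eq:uy}, we have $\int_\Om|Q|\,dz\le LN(t)$, with $L$ independent of $w$ and $t$. Since the flow preserves area, Fubini's theorem and then Gronwall's inequality give
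\begin{equation}\label{eq:N}
N(t)=N(0)+\int_0^t\!\!\int_\Om Q\,dz\,d\tau,\qquad N(t)\le e^{Lt}N(0).
\end{equation}

First take $w=(e^{ax}+\eta e^{-ax})^{-1}$ with $\eta>0$. This weight is integrable, so $N$ is bounded and \eqref{eq:N} applies. Letting $\eta\downarrow0$, we get $M_a(t)\le e^{Lt}M_a(0)<\infty$ by monotone convergence.

We may therefore take $w=e^{-ax}$ in \eqref{eq:N}. By \eqref{H1}, \eqref{H2}, Lemma~\ref{lem:u} and \eqref{eq:sup},
\[
M_a'\le\Big(-a\delta+4a\cdot\frac\delta8+\frac\delta{10}\Big)D_a
=-\Big(\frac a2-\frac1{10}\Big)\delta D_a\le-\frac\delta8D_a ,
\]
as claimed. \qed

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

Write $M=M_{1/2}$, $D=D_{1/2}$ and $w=e^{-x/2}$.

\begin{lemma}\label{lem:nash}
At every time, $M^3\le8\delta^2D$.
\end{lemma}

\begin{proof}
For any $s>0$, \eqref{eq:sup} gives the pointwise bound
\[
|\om|w\le s^{-2}d(y)\,|\om|w+s\,|\om|w^2+\frac\delta8\,w\,\mathbf 1_{\{d(y)<s^2,\ w<1/s\}} .
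\]
By Proposition~\ref{prop:mono}, the middle term has integral $sM_1(t)\le sM_1(0)\le\delta s/10$. The last term has integral at most $\frac\delta8\cdot2s^2\cdot\frac2s=\delta s/2$. Hence $M\le s^{-2}D+\delta s$. If $M>0$, choose $s=M/(2\delta)$.
\end{proof}

Proposition~\ref{prop:mono} and Lemma~\ref{lem:nash} give the closed inequality
\[
M'\le-\frac{M^3}{64\,\delta}.
\]
So $M$ is non-increasing, and $(M^{-2})'\ge1/(32\delta)$ as long as $M>0$. It follows that $M(t)\le\sqrt{32\delta/t}$. Since $1\le e^{R/2}w$ on $\{x\le R\}$, this proves \eqref{eq:rate}.

In particular, $\int_\Om\om(t)\varphi\,dz\to0$ for bounded $\varphi$ with compact support. By density, this extends to $\varphi\in L^1(\Om)$ because of \eqref{eq:sup}, and to $\varphi\in L^{p'}(\Om)$ whenever $\|\om(t)\|_{L^p}$ stays bounded. \qed

\section{Discussion}\label{sec:discuss}

We return to the global $L^p$ bound of Remark~\ref{rmk:weak}. It holds when a conservation law supplies it. The second case below is the classical pseudomomentum argument behind Rayleigh's criterion (see \cite{MS}), written along trajectories.

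\begin{proposition}\label{prop:Lp}
In Theorem~\ref{thm:main}, suppose that $f''\equiv0$ and $1<p<\infty$, or that $f''$ does not change sign and $2\le p<\infty$. Then $\|\om(t)\|_{L^p}$ stays bounded, and so $\om(t)\rightharpoonup0$ weakly in $L^p(\Om)$.
\end{proposition}

\begin{proof}
If $f''\equiv0$, every $L^p$ norm is conserved by \eqref{eq:transport}.

In the second case, use \eqref{eq:N} with $w=1/\cosh(\eta x)$ and let $\eta\downarrow0$. This shows that $\|\om(t)\|_{L^1}$ is locally bounded. Since $K^y$ changes sign when $z$ and $z'$ are exchanged, $\int_\Om u^y\om\,dz=0$. The function
\[
A_t(z)=\int_y^{Y_t(z)}\big(f'(s)-f'(y)\big)\,ds
\]
has one sign, and \eqref{eq:transport} gives $\p_t\big[(Y_t-y)\om_{in}\pm A_t\big]=(u^y\om)(Z_t,t)$. Integrating in time and space, we obtain $\|A_t\|_{L^1}\le\|\om_{in}\|_{L^1}$. As $f'$ is monotone,
\[
|f'(Y_t)-f'(y)|^2=2\int_y^{Y_t}f''(s)\big(f'(s)-f'(y)\big)\,ds\le2\|f''\|_{L^\infty}|A_t| .
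\]
So $\om(t)$ is bounded in $L^2$ by \eqref{eq:transport}, and in $L^p$ for $p\ge2$ by \eqref{eq:sup}.
\end{proof}

For general $f\in\mathcal F$, such a bound is a different question from the escape of vorticity. Let $g$ be any profile with $|g''|\le Cd$ for some $C$. Then $g+c\in\mathcal F$ for large constants $c$. Adding $c$ only translates the solution by $ct$, which changes no $L^p(\Om)$ norm. A bound valid throughout $\mathcal F$ would therefore apply to all small compactly supported perturbations of every such $g$. This includes $g(y)=\sin2\pi y$, which is linearly unstable~\cite{Lin}. For that profile we would expect a typical perturbation to spread while it is swept downstream, but we have no proof of this.

\end{document}
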